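\documentclass[12pt,reqno]{article}
\usepackage{amsmath,amsthm,amsfonts,amssymb}
\usepackage{indentfirst}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{exam}[thm]{Example}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\YD}{{}_{H}^{H}\mathcal{YD}}
\newcommand{\HM}[2]{{}_{#2}^{#1}\mathcal{M}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\cf}{\operatorname{cf}}
\newcommand{\ot}{\otimes}
\newcommand{\eps}{\varepsilon}
\newcommand{\ad}{\cdot_{ad}}
\newcommand{\up}[1]{^{\langle #1\rangle}}
\newcommand{\dn}[1]{_{\langle #1\rangle}}

\begin{document}

\title{Irreducible Yetter-Drinfeld Modules over Arbitrary Quasi-Triangular Hopf Algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}
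\maketitle

\begin{abstract}
Let $(H,R)$ be a quasi-triangular Hopf algebra over a field $k$, of finite or infinite dimension, with transmuted braided group $H_R$. We show that every simple left coideal $W$ of $H_R$ generates a minimal $H$-adjoint-stable subcoalgebra $D$, and that the Yetter-Drinfeld modules supported on $D$ form the category of right modules over the $R$-adjoint-stable algebra $N_W$. If one $W$ is chosen in each $D$, then the modules $U\ot_{N_W}(H\ot W)$, with $U$ an irreducible right $N_W$-module, are all the irreducible objects of $\YD$, without repetition. Liu and Zhu proved this for finite dimensional semisimple and cosemisimple $H$. Here no hypothesis is made on $H$ or on $k$.

The main step is to show that every Hopf module over an $H$-simple module coalgebra is an injective comodule. As further consequences, $H$ is cofree over each of its quotient module coalgebras, and $H_R$ is cosemisimple if and only if $H$ is.
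\end{abstract}

\textbf{2020 MATHEMATICS SUBJECT CLASSIFICATION}: 16T05, 16T15

\section{Introduction}

The Yetter-Drinfeld modules of a Hopf algebra $H$ go back to Yetter \cite{Y}. They form a braided category $\YD$, which for finite dimensional $H$ is the module category of a Drinfeld double \cite{Maj2}.

The model for their classification is the group algebra $kG$. Its irreducible Yetter-Drinfeld modules are labelled by a conjugacy class of $G$ and an irreducible representation of the centralizer of an element of that class \cite{DPR,Go,AG}. This description holds whatever the order of $G$ and the characteristic of $k$.

Liu and Zhu \cite{LZ1} asked how far it can be carried over to other Hopf algebras. They gave an answer when $(H,R)$ is quasi-triangular, finite dimensional, semisimple and cosemisimple. In their theorem the conjugacy classes are the minimal $H$-adjoint-stable subcoalgebras $D$ of Majid's braided group $H_R$. An element of a class is replaced by a simple left coideal $W$ of $D$, and its centralizer by the $R$-adjoint-stable algebra
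\[
N_W=W^*\square_D(H\ot W).
\]
They later decomposed the center of a finite braided multitensor category and extended the classification to semisimple quasi-triangular weak Hopf algebras \cite{LZ2}. They also studied $N_W$ for semisimple Hopf algebras that are factorizable or almost triangular \cite{LZ3,LZ4}. In infinite dimension the double is not available, and recent classifications treat particular families of Hopf algebras \cite{ZLY1,ZLY2}.

In this paper we remove all the hypotheses of the theorem of Liu and Zhu except the existence of $R$. Let $(H,R)$ be any quasi-triangular Hopf algebra over any field. Choose a simple left coideal $W$ in each minimal $H$-adjoint-stable subcoalgebra $D$ of $H_R$. We prove in Theorem \ref{main} that
\[
\bullet\ot_{N_W}(H\ot W):\mathcal M_{N_W}\longrightarrow\HM{D}{H}
\]
is an equivalence onto the category of Yetter-Drinfeld modules supported on $D$, and that
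\[
(W,U)\longmapsto V=U\ot_{N_W}(H\ot W)
\]
is a bijection from the pairs with $U$ irreducible to the irreducible objects of $\YD$, up to isomorphism. Moreover $V^{\oplus\dim W}\cong D^{\oplus\dim U}$ as $D$-comodules. In this generality $H$ need not be the sum of the $D$'s. Theorem \ref{coss} shows that it is their sum exactly when $H$ is cosemisimple, and that this happens exactly when $H_R$ is cosemisimple. One implication of the last equivalence was proved in \cite[Proposition 3.4]{LZ1} for finite dimensional unimodular $H$.

Semisimplicity is replaced by the following fact (Theorem \ref{inj}): \emph{if $H$ is quasi-triangular and $D$ is an $H$-simple module coalgebra, then every nonzero object of $\HM{D}{H}$ is an injective cogenerator as a $D$-comodule.} For finite dimensional $H$ this needs no R-matrix and is the dual of a theorem of Skryabin \cite{Sk1}. See also Skryabin and Van Oystaeyen \cite{SVO}, and Coulembier, Stroi\'nski and Zorman \cite{CSZ} for finite tensor categories. The finite dimensional case of our classification can be deduced from these results and the theory of stabilizers \cite{YZ,AM}, so the main novelty lies in infinite dimension. There the fact is false for general Hopf algebras. It is known for quotient module coalgebras of a Hopf algebra with cocommutative coradical, by work of Masuoka \cite{Mas} (see \cite[Corollary 8.5]{Sk2}), but a quasi-triangular Hopf algebra need not have such a coradical.

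Our proof uses Radford's theorem \cite{Ra2} that $R$ lies in $K\ot K$ for a finite dimensional Hopf subalgebra $K$. Skryabin's theorem for $K$ gives injectivity over certain finite dimensional subcoalgebras of $D$. We pass from these to $D$ by means of the braided tensor product of the coalgebras $H$ and $D$. This step is modelled on geometry, where an equivariant sheaf has isomorphic pull-backs along the action and the projection, and flatness descends along a finite injective ring homomorphism \cite{Fe}.

We do not answer the question of Liu and Zhu for Hopf algebras without an R-matrix. Two examples at the end show that the theorems above cannot extend to them in the same form.

The paper is arranged as follows. Section \ref{s2} collects the preliminaries. The injectivity theorem is proved in Section \ref{s3}, and the structure of $\HM{D}{H}$ is derived from it in Section \ref{s4}. Section \ref{s5} deals with the coalgebra $H_R$. Section \ref{s6} contains the classification, the dimension formulas and the examples.

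\section{Preliminaries}\label{s2}

We work over an arbitrary field $k$. Dimensions are cardinal numbers, and $V^{\oplus n}$ is a direct sum of $n$ copies of $V$. If $e$ is a positive integer and $n$ is infinite, then $n/e$ means $n$. We use Sweedler's notation without summation signs, and refer to \cite{Sw,Mo} for coalgebras and Hopf algebras. The category of right modules over an algebra $N$ is $\mathcal M_N$.

Comodules are left comodules unless otherwise stated. For a comodule $(V,\rho)$ over a coalgebra $C$, let $\cf(V)$ be the smallest subspace of $C$ with $\rho(V)\subseteq\cf(V)\ot V$. It is a subcoalgebra, and it is simple if $V$ is simple. For a subcoalgebra $E$ we put
\[
V_E=\rho^{-1}(E\ot V),
\]
the largest subcomodule of $V$ which is an $E$-comodule. We use the following standard facts freely.
\begin{enumerate}
\item If $\dim Y<\infty$, then every finite dimensional $\cf(Y)$-comodule is a subquotient of a finite direct sum of copies of $Y$. Also $\Hom^C(Y,C)\cong Y^*$ via the counit, and $\Hom^C(Y,\bullet)$ preserves direct sums.
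\item The injective comodules are the direct summands of the cofree comodules $C^{\oplus n}$. Every comodule has an injective hull, and an injective comodule is the injective hull of its socle.
\item Two injective comodules $I,I'$ are isomorphic if $\dim\Hom^C(Y,I)=\dim\Hom^C(Y,I')$ for all simple $Y$.
\end{enumerate}

Let $H$ be a Hopf algebra and $C$ a left $H$-module coalgebra. We write $\Delta(c)=c^{(1)}\ot c^{(2)}$ for $c\in C$, and $\rho(v)=v\up{-1}\ot v\up0$ for $C$-coactions. We call $C$ \emph{$H$-simple} if it is nonzero and has no $H$-stable subcoalgebras other than $0$ and $C$. The objects of $\HM{C}{H}$, called \emph{Hopf modules}, are the left $H$-modules $V$ with a $C$-coaction such that
\[
\rho(hv)=h_{(1)}\cdot v\up{-1}\ot h_{(2)}v\up0 .
\]
If $D$ is an $H$-stable subcoalgebra, then $V_D$ is a subobject of $V$ and lies in $\HM{D}{H}$. For a $C$-comodule $W$, the space $H\ot W$ is a Hopf module, with $H$ acting by left multiplication and
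\begin{equation}\label{HW}
\rho(h\ot w)=h_{(1)}\cdot w\up{-1}\ot h_{(2)}\ot w\up0 .
\end{equation}
Note that $\cf(H\ot W)=H\cdot\cf(W)$, and that $W\cong1\ot W$ is a subcomodule of $H\ot W$.

A \emph{quasi-triangular} Hopf algebra $(H,R)$ is a Hopf algebra with an invertible element $R=R^1\ot R^2\in H\ot H$ satisfying
\begin{align}
R^1h_{(1)}\ot R^2h_{(2)}&=h_{(2)}R^1\ot h_{(1)}R^2\qquad(h\in H),\label{QT1}\\
(\Delta\ot id)(R)&=R^1\ot r^1\ot R^2r^2,\label{QT2}\\
(id\ot\Delta)(R)&=R^1r^1\ot r^2\ot R^2.\label{QT3}
\end{align}
Here and below $r$ and $s$ are further copies of $R$. The antipode $S$ is then bijective \cite{Ra1}. The element $R$ satisfies $(\eps\ot id)(R)=1=(id\ot\eps)(R)$ and the quantum Yang-Baxter equation, and $R_{21}^{-1}$ is again an R-matrix, where $R_{21}=R^2\ot R^1$.

\begin{lem}[Radford \cite{Ra2}]\label{radford}
Let $(H,R)$ be a quasi-triangular Hopf algebra of any dimension. The left and the right tensorands of $R$ span finite dimensional Hopf subalgebras $A$ and $B$, with $B\cong A^{*cop}$. The product $K=AB$ is a finite dimensional Hopf subalgebra with $R\in K\ot K$, and it is a quotient of the Drinfeld double of $A$.
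\end{lem}

An object of $\YD$ is a left $H$-module $V$ with an $H$-coaction $v\mapsto v\dn{-1}\ot v\dn0$ such that
\[
(hv)\dn{-1}\ot(hv)\dn0=h_{(1)}v\dn{-1}S(h_{(3)})\ot h_{(2)}v\dn0 .
\]
For example, $H$ is such an object under $\Delta$ and $h\ad a=h_{(1)}aS(h_{(2)})$. Of the transmuted braided group $H_R$ \cite{Maj1} we need only that it is the $H$-module coalgebra $(H,\ad)$ with counit $\eps$ and coproduct
\[
\Delta_R(h)=h_{(1)}S(R^2)\ot R^1\ad h_{(2)}.
\]
Neither part of the next lemma involves a finiteness assumption.

\begin{lem}[{\cite[Lemma 4.7]{Zh}, \cite[Lemma 2.2 and Proposition 3.1]{LZ1}}]\label{zhu}
Let $(H,R)$ be a quasi-triangular Hopf algebra.
\begin{enumerate}
\item There is an isomorphism of categories $\YD\cong\HM{H_R}{H}$ which does not change the underlying $H$-modules. The two coactions are related by
\[
v\up{-1}\ot v\up0=v\dn{-1}S(R^2)\ot R^1v\dn0,\qquad
v\dn{-1}\ot v\dn0=v\up{-1}R^2\ot R^1v\up0 .
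\]
\item The Yetter-Drinfeld submodules of $H$ are exactly the $H$-adjoint-stable subcoalgebras of $H_R$.
\end{enumerate}
\end{lem}

\section{Hopf Modules over Simple Module Coalgebras}\label{s3}

\subsection{The finite dimensional case}

The next lemma is dual to known results on module algebras: see \cite{SVO} for part 1 and \cite{Sk1} for part 2. We include a short proof. The choice of a simple comodule at which a ratio of dimensions is maximal follows Skryabin \cite{Sk1}. A related use of Frobenius-Perron dimensions appears in \cite{CH}.

\begin{lem}\label{fin}
Let $K$ be a finite dimensional Hopf algebra and $C$ a left $K$-module coalgebra.
\begin{enumerate}
\item If $W$ is a simple $C$-comodule, then $K\cdot\cf(W)$ is $K$-simple. Hence the $K$-simple subcoalgebras of $C$ are finite dimensional, and their sum is direct and contains the coradical of $C$.
\item Let $E$ be $K$-simple and $M\in\HM{E}{K}$. Then $M$ is an injective $E$-comodule, and
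\begin{equation}\label{ratio}
\dim\Hom^E(Y,M)=\frac{\dim M}{\dim E}\,\dim Y
\end{equation}
for all finite dimensional $E$-comodules $Y$. Consequently $M^{\oplus\dim E}\cong E^{\oplus\dim M}$ as $E$-comodules.
\end{enumerate}
\end{lem}

\begin{proof}
1) Put $E=K\cdot\cf(W)=\cf(K\ot W)$, and let $E_1\subseteq E$ be a nonzero $K$-stable subcoalgebra. For a finite dimensional comodule $Y$, let $m(Y)$ be the total dimension of those composition factors of $Y$ which are $E_1$-comodules. The functor $K\ot\bullet$ is exact and preserves $E_1$-comodules. So
\[
d(Y)=m(K\ot Y)-m(Y)\dim K
\]
is nonnegative and additive on short exact sequences. The bijection $a\ot b\ot w\mapsto a_{(2)}\ot a_{(1)}b\ot w$ shows that $K\ot(K\ot W)\cong(K\ot W)^{\oplus\dim K}$ as comodules. Thus $d(K\ot W)=0$, and so $d(W)=0$, because $W$ embeds in $K\ot W$.

Every simple $E$-comodule is a composition factor of $K\ot W$, so $m(K\ot W)>0$. It follows that $m(W)>0$. This means $\cf(W)\subseteq E_1$, whence $E_1=E$. The remaining claims follow, since every nonzero subcoalgebra contains some $\cf(W)$, and distinct $K$-simple subcoalgebras have zero intersection.

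2) First let $\dim M<\infty$, and put $f(Y)=\dim\Hom^E(Y,M)$. Choose a simple $E$-comodule $W$ for which $\mu=f(W)/\dim W$ is maximal. Since $f(Y)\le f(Y')+f(Y/Y')$ for $Y'\subseteq Y$, we have $f(Y)\le\mu\dim Y$ for all finite dimensional $Y$. The comodules for which equality holds are closed under subcomodules, quotients and finite direct sums.

A linear map $g:K\to\Hom^E(W,M)$ gives a colinear map
\[
\phi:K\ot W\to M,\qquad \phi(a\ot w)=a_{(1)}\,g(a_{(2)})(w),
\]
and $g$ is recovered by $g(a)(w)=S(a_{(1)})\phi(a_{(2)}\ot w)$. So $f(K\ot W)\ge f(W)\dim K=\mu\dim(K\ot W)$, and equality holds for $K\ot W$. As $\cf(K\ot W)=E$, it holds for every $Y$. Thus $f$ is additive, the functor $\Hom^E(\bullet,M)$ is exact on finite dimensional comodules, and $M$ is injective. Taking for $Y$ the free $E^*$-module of rank one gives $\mu=\dim M/\dim E$.

In general, $M$ is the union of its finite dimensional subobjects. So it is the union of a continuous well-ordered chain of subobjects $M_\alpha$, with $M_0=0$ and each $M_{\alpha+1}/M_\alpha$ finite dimensional. By transfinite induction, $M_\alpha$ is isomorphic as a comodule to $\bigoplus_{\gamma<\alpha}M_{\gamma+1}/M_\gamma$. Indeed, this sum is injective, so $M_\alpha$ has a complement in $M_{\alpha+1}$. Hence $M$ is injective, and (\ref{ratio}) follows by addition. The last claim follows by comparing socles.
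\end{proof}

\subsection{The quasi-triangular case}

In the rest of this section $(H,R)$ is quasi-triangular, $K$ is as in Lemma \ref{radford}, and $C$ is a left $H$-module coalgebra. We shall use two auxiliary coalgebras.

The first is the twist $\widetilde C$ of $C$ by $F=R_{21}^{-1}$, with coproduct $\widetilde\Delta(c)=F\cdot\Delta(c)$. Since $F$ is an R-matrix, we have
\[
(F\ot1)(\Delta\ot id)(F)=(1\ot F)(id\ot\Delta)(F),\qquad F\Delta(h)=\Delta^{cop}(h)F .
\]
So $\widetilde C$ is an $H^{cop}$-module coalgebra, and each $V\in\HM{C}{H}$ becomes an object of $\HM{\widetilde C}{H^{cop}}$ with the coaction $\widetilde\rho(v)=F\cdot\rho(v)$. We write $\widetilde C$-coactions as $v\mapsto v^{[-1]}\ot v^{[0]}$. As $F^{\pm1}\in K\ot K$, the coalgebras $C$ and $\widetilde C$ have the same $K$-stable subcoalgebras $E$, and $V_E$ is the same for $\rho$ and $\widetilde\rho$.

The second is the braided tensor product of the module coalgebras $H$ and $C$, where $H$ acts on itself by left multiplication. Put $P=H\ot C$. For a $C$-comodule $M$ define $\delta_M:H\ot M\to P\ot(H\ot M)$ by
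\[
\delta_M(h\ot m)=(h_{(1)}\ot R^2\cdot m\up{-1})\ot(R^1h_{(2)}\ot m\up0).
\]
For a $\widetilde C$-comodule $M$ define a linear map $\widetilde\delta_M:H\ot M\to P\ot(H\ot M)$ by
\[
\widetilde\delta_M(h\ot m)=(h_{(1)}\ot R^2\cdot m^{[-1]})\ot(h_{(2)}R^1\ot m^{[0]}).
\]
Both maps are natural in $M$, and neither requires an action on $M$. Finally, for an $H$-module $V$, let $\beta_V$ be the bijection $h\ot v\mapsto h_{(1)}\ot h_{(2)}v$ of $H\ot V$.

\begin{lem}\label{P}
\begin{enumerate}
\item $(P,\delta_C,\eps\ot\eps)$ is a coalgebra, and $(H\ot M,\delta_M)$ is a $P$-comodule for each $C$-comodule $M$. The map $\pi_M=\eps\ot id:H\ot M\to M$ satisfies $(\pi_C\ot\pi_M)\delta_M=\rho\,\pi_M$. In particular $\pi_C$ is a coalgebra map.
\item Let $E$ be a $K$-stable subcoalgebra of $C$ and $x\in H\ot M$. Then $\delta_M(x)\in(H\ot E)\ot(H\ot M)$ if and only if $x\in H\ot M_E$. The same is true of $\widetilde\delta_M$.
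\item Every simple subcoalgebra of $P$ lies in $H\ot E$ for some $K$-simple subcoalgebra $E$ of $C$.
\item If $V\in\HM{C}{H}$, then $\delta_V\beta_V=(\beta_C\ot\beta_V)\widetilde\delta_V$.
\end{enumerate}
\end{lem}

\begin{proof}
1) By (\ref{QT3}) and (\ref{QT2}) respectively, $(\delta_C\ot id)\delta_M$ and $(id\ot\delta_M)\delta_M$ both send $h\ot m$ to
\[
(h_{(1)}\ot R^2r^2\cdot m\up{-2})\ot(R^1h_{(2)}\ot s^2\cdot m\up{-1})\ot(s^1r^1h_{(3)}\ot m\up0).
\]
The other claims follow from $(\eps\ot id)(R)=1=(id\ot\eps)(R)$.

2) Sufficiency holds because $E$ is $K$-stable. For necessity, apply $\eps$ to the third of the four tensorands. This turns $\delta_M$ into $id\ot\rho$ and $\widetilde\delta_M$ into $id\ot\widetilde\rho$.

3) Let $C_0$ be the sum of the $K$-simple subcoalgebras of $C$, and put $C_n=\Delta^{-1}(C\ot C_{n-1}+C_0\ot C)$. Each $C_n$ is $K$-stable. By Lemma \ref{fin}, $C_0$ contains the coradical. Hence $C=\bigcup_nC_n$ and $\Delta(C_n)\subseteq\sum_iC_i\ot C_{n-i}$ \cite[Chapter IX]{Sw}. Since $R\in K\ot K$, the subspaces $H\ot C_n$ form a coalgebra filtration of $P$. So the coradical of $P$ lies in $H\ot C_0$ \cite[Lemma 5.3.4]{Mo}, which is the direct sum of the subcoalgebras $H\ot E$.

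4) We use (\ref{QT1}), then $\rho(v)=r^2\cdot v^{[-1]}\ot r^1v^{[0]}$, and then (\ref{QT2}):
\begin{align*}
\delta_V\beta_V(h\ot v)
&=(h_{(1)}\ot R^2h_{(3)}\cdot v\up{-1})\ot(R^1h_{(2)}\ot h_{(4)}v\up0)\\
&=(h_{(1)}\ot h_{(2)}R^2\cdot v\up{-1})\ot(h_{(3)}R^1\ot h_{(4)}v\up0)\\
&=(h_{(1)}\ot h_{(2)}R^2r^2\cdot v^{[-1]})\ot(h_{(3)}R^1\ot h_{(4)}r^1v^{[0]})\\
&=(\beta_C\ot\beta_V)\widetilde\delta_V(h\ot v).\qedhere
\end{align*}
\end{proof}

\begin{prop}\label{key}
Suppose that $C=H\cdot E$ for a $K$-simple subcoalgebra $E$, and let $V\in\HM{C}{H}$. Then $V$ is an injective $C$-comodule, $V=HV_E$, and
\begin{equation}\label{ratio2}
\dim\Hom^C(Y,V)=\frac{\dim V_E}{\dim E}\,\dim Y
\end{equation}
for all finite dimensional $C$-comodules $Y$.
\end{prop}

\begin{proof}
Put $Q=\beta_C(H\ot E)$. By Lemma \ref{P}(4), $Q$ is a subcoalgebra of $P$, and $\pi_C(Q)=H\cdot E=C$. For a $C$-comodule $M$, let
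\[
\Phi(M)=(H\ot M)_Q .
\]
Then $\Phi$ is a functor from $C$-comodules to $Q$-comodules. It preserves direct sums, and $\Phi(C)=Q$.

\emph{Step 1: $\Phi(V)$ is injective.} By parts 4 and 2 of Lemma \ref{P},
\begin{equation}\label{PhiV}
\Phi(V)=\beta_V(H\ot V_E),
\end{equation}
and $\beta_V$ and $\beta_C$ carry the map $\widetilde\delta$ on $H\ot V_E$ to the coaction of $\Phi(V)$. Now $\widetilde E$ is $K^{cop}$-simple and $V_E\in\HM{\widetilde E}{K^{cop}}$. So Lemma \ref{fin}, applied to $K^{cop}$, gives an isomorphism $V_E^{\oplus\dim E}\cong\widetilde E^{\oplus\dim V_E}$ of $\widetilde E$-comodules. By naturality of $\widetilde\delta$, it induces an isomorphism of $Q$-comodules
\begin{equation}\label{cofreeQ}
\Phi(V)^{\oplus\dim E}\cong Q^{\oplus\dim V_E}.
\end{equation}
In particular $\Phi(V)$ is an injective $Q$-comodule.

\emph{Step 2: comparison with the injective hull.} Let $I\supseteq V$ be an injective hull of the $C$-comodule $V$. For any $K$-simple subcoalgebra $E_1$, the subcomodule $V_{E_1}=V\cap I_{E_1}$ is essential in $I_{E_1}$. It is also an injective $E_1$-comodule, by Lemma \ref{fin}. Therefore $I_{E_1}=V_{E_1}$.

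Let $Z$ be a simple subcomodule of $\Phi(I)$. By parts 3 and 2 of Lemma \ref{P}, we have $Z\subseteq H\ot I_{E_1}$ for some $E_1$. So $Z\subseteq(H\ot V)\cap\Phi(I)=\Phi(V)$. Thus $\Phi(V)$ contains the socle of $\Phi(I)$. By Step 1 it is a direct summand of $\Phi(I)$. Hence $\Phi(V)=\Phi(I)$.

\emph{Step 3: $V$ is injective.} The natural map $\pi_M:\Phi(M)\to M$ is surjective for $M=C$. So it is surjective for every direct summand of a cofree comodule, and in particular for $I$. By Step 2 and (\ref{PhiV}),
\[
I=\pi_I(\Phi(I))=\pi_V(\Phi(V))=HV_E\subseteq V .
\]
Thus $V=I=HV_E$.

\emph{Step 4: the dimension formula.} Let $Z$ be a finite dimensional $Q$-comodule, viewed as a $C$-comodule through $\pi_C$. Composition with $\pi_M$ gives a natural map $\Hom^Q(Z,\Phi(M))\to\Hom^C(Z,M)$. For $M=C$ it is bijective, as both sides are identified with $Z^*$ by the counits. So it is bijective for all injective $M$, and in particular for $V$. By (\ref{cofreeQ}), formula (\ref{ratio2}) holds for $Z$.

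Now let $Y$ be a simple $C$-comodule. Since $\pi_C(Q)=C$, there is a finite dimensional subcoalgebra $Q_1\subseteq Q$ with $\cf(Y)\subseteq\pi_C(Q_1)$. Then $Y$ is a composition factor of the $C$-comodule $Q_1$, and hence of some simple $Q$-comodule $Z$. By Lemma \ref{P}(3), $Z$ is an $E_1$-comodule for some $K$-simple $E_1$, and therefore so is $Y$. Formula (\ref{ratio}) for $V_{E_1}$ gives
\[
\frac{\dim\Hom^C(Y,V)}{\dim Y}=\frac{\dim V_{E_1}}{\dim E_1}=\frac{\dim\Hom^C(Z,V)}{\dim Z}=\frac{\dim V_E}{\dim E}.
\]
This proves (\ref{ratio2}) for simple $Y$. The general case follows because $\Hom^C(\bullet,V)$ is exact.
\end{proof}

\begin{thm}\label{inj}
Let $(H,R)$ be a quasi-triangular Hopf algebra and $C$ a left $H$-module coalgebra.
\begin{enumerate}
\item If $W$ is a simple $C$-comodule, then $H\cdot\cf(W)$ is $H$-simple. Hence the sum of the $H$-simple subcoalgebras of $C$ is direct and contains the coradical.
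\item Let $D$ be $H$-simple, $V\in\HM{D}{H}$, and $W$ a nonzero finite dimensional $D$-comodule. Put $U=\Hom^D(W,V)$. Then
\[
V^{\oplus\dim W}\cong D^{\oplus\dim U}
\]
as $D$-comodules. In particular, if $V\neq0$, then $U\ne0$ and $V$ is an injective cogenerator.
\end{enumerate}
\end{thm}

\begin{proof}
1) By Lemma \ref{fin}, $E=K\cdot\cf(W)$ is $K$-simple. Put $D=H\cdot E=H\cdot\cf(W)$, and let $D'\subseteq D$ be a nonzero $H$-stable subcoalgebra. Then $D'\in\HM{D}{H}$ and $D'_E=D'\cap E$. Proposition \ref{key} gives $D'=H\cdot(D'\cap E)$. So the $K$-stable subcoalgebra $D'\cap E$ is nonzero. It must equal $E$, and then $D'=D$.

2) Choose a $K$-simple subcoalgebra $E$ of $D$. Then $D=H\cdot E$, so $V$ is injective by Proposition \ref{key}. For each simple $D$-comodule $Y$, formula (\ref{ratio2}) gives
\[
\dim W\,\dim\Hom^D(Y,V)=\dim U\,\dim Y=\dim U\,\dim\Hom^D(Y,D).
\]
Hence the injective comodules $V^{\oplus\dim W}$ and $D^{\oplus\dim U}$ are isomorphic.
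\end{proof}

We record a consequence for Takeuchi's correspondence, which is surveyed in \cite{Sk2}.

\begin{cor}\label{tak}
Let $(H,R)$ be a quasi-triangular Hopf algebra and $C$ a nonzero quotient left module coalgebra of $H$. Then all objects of $\HM{C}{H}$ are cofree $C$-comodules. In particular $H$ is cofree, hence faithfully coflat, over $C$, and this holds on both sides.
\end{cor}

\begin{proof}
The image $\bar1$ of $1$ is grouplike, and $C=H\cdot\bar1$. Apply Theorem \ref{inj} with $W=k\bar1$. For the other side, use the quasi-triangular Hopf algebra $(H^{cop},R_{21})$ and its quotient $C^{cop}$.
\end{proof}

\section{The Structure of the Category $\HM{D}{H}$}\label{s4}

In this section $(H,R)$ is quasi-triangular and $D$ is an $H$-simple module coalgebra. Let $W$ be a nonzero finite dimensional $D$-comodule. For $V\in\HM{D}{H}$, restriction to $1\ot W$ gives natural isomorphisms
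\begin{equation}\label{adj}
\Hom_H^D(H\ot W,V)\cong\Hom^D(W,V)\cong W^*\square_DV .
\end{equation}
The inverse of the first sends $g$ to $h\ot w\mapsto hg(w)$. As in \cite{LZ1}, we use (\ref{adj}) to identify
\[
N_W=W^*\square_D(H\ot W)
\]
with the algebra $\End_H^D(H\ot W)$. It is a subalgebra of $H^{op}\ot\End(W)$, and it acts on $H\ot W$ by
\begin{equation}\label{act}
\Big(\sum_iw_i^*\ot h_i\ot w_i\Big)\cdot(h\ot w)=\sum_ihh_i\ot\langle w_i^*,w\rangle w_i .
\end{equation}

\begin{thm}\label{equiv}
The functors
\[
W^*\square_D\bullet:\HM{D}{H}\to\mathcal M_{N_W},\qquad
\bullet\ot_{N_W}(H\ot W):\mathcal M_{N_W}\to\HM{D}{H}
\]
are quasi-inverse equivalences. In particular, the Morita equivalence class of $N_W$ depends only on $D$.
\end{thm}

\begin{proof}
By Theorem \ref{inj}, every short exact sequence in $\HM{D}{H}$ splits as a sequence of comodules. So the functor (\ref{adj}) is exact. By the same theorem it vanishes on no nonzero object. It preserves direct sums because $\dim W<\infty$. Thus $H\ot W$ is a small projective generator of the cocomplete abelian category $\HM{D}{H}$. By the theorem of Gabriel and Mitchell \cite[Chapter II, Theorem 1.3]{Ba}, $\Hom_H^D(H\ot W,\bullet)$ is an equivalence onto $\mathcal M_{N_W}$. Its left adjoint $\bullet\ot_{N_W}(H\ot W)$ is then a quasi-inverse.
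\end{proof}

The coproduct of $H$ gives a right $H$-coaction $h\ot w\mapsto(h_{(1)}\ot w)\ot h_{(2)}$ on $H\ot W$, which commutes with (\ref{HW}). It induces a coaction on $N_W$, which makes $N_W$ a right $H^{op}$-comodule algebra. Composing with $S$ gives the left $H$-comodule algebra of \cite{LZ1}, with the same subcomodules. For simple $W$, the next result extends \cite[Proposition 5.12]{LZ1} and strengthens it to one-sided ideals.

\begin{prop}
If $W$ is simple, then $0$ and $N_W$ are the only right ideals of $N_W$ that are $H$-subcomodules.
\end{prop}

\begin{proof}
Let $J\neq0$ be such a right ideal, and put $M=H\ot W$. Then $JM$ is a nonzero subobject of $M$ in $\HM{D}{H}$. By (\ref{act}) it is also a right $H$-subcomodule. Since $S$ is bijective, the fundamental theorem of Hopf modules gives $JM=H\ot W_1$ for a subspace $W_1\subseteq W$. By (\ref{HW}), $W_1$ is a $D$-subcomodule, so $W_1=W$. Hence $(N_W/J)\ot_{N_W}M=M/JM=0$, and $J=N_W$ by Theorem \ref{equiv}.
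\end{proof}

\begin{prop}\label{support}
Let $C$ be any left $H$-module coalgebra, and let $D$ run over its $H$-simple subcoalgebras.
\begin{enumerate}
\item Each irreducible object of $\HM{C}{H}$ lies in $\HM{D}{H}$ for exactly one $D$.
\item Each $V\in\HM{C}{H}$ has a natural exhaustive filtration $0=V_0\subseteq V_1\subseteq\cdots$ by subobjects, such that every $V_{n+1}/V_n$ is a direct sum of objects of the categories $\HM{D}{H}$.
\end{enumerate}
\end{prop}

\begin{proof}
By Theorem \ref{inj}(1), the subobjects $V_D$ have a direct sum, and this sum contains the socle of the comodule $V$. Part 1 follows. For part 2, define $V_{n+1}/V_n=\bigoplus_D(V/V_n)_D$. By induction $V_n$ contains the $n$-th term of the socle series of the comodule $V$, and that series is exhaustive.
\end{proof}

\section{Conjugacy Classes and Cosemisimplicity}\label{s5}

Let $(H,R)$ be a quasi-triangular Hopf algebra. Following \cite{CW,LZ1}, we call an irreducible Yetter-Drinfeld submodule of $H$ a \emph{conjugacy class}. By Lemma \ref{zhu}, the conjugacy classes are the $H$-simple subcoalgebras of $H_R$.

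\begin{prop}\label{classes}
Every simple left coideal $W$ of $H_R$ lies in a unique conjugacy class, namely $H\ad W$. The sum of the conjugacy classes is direct and contains the coradical of $H_R$.
\end{prop}

\begin{proof}
By Theorem \ref{inj}(1), $D=H\ad\cf(W)$ is a conjugacy class, and it contains $W$. The subspace $H\ad W$ is a nonzero $H$-stable left coideal of $D$, so it equals $D$. The rest is contained in Theorem \ref{inj}(1).
\end{proof}

We now determine when the conjugacy classes span $H$.

\begin{thm}\label{coss}
For a quasi-triangular Hopf algebra $(H,R)$ the following are equivalent.
\begin{enumerate}
\item $H$ is cosemisimple.
\item $H_R$ is cosemisimple.
\item $H$ is the direct sum of its conjugacy classes.
\item Every $V\in\YD$ is the direct sum of the $V_D$, where $D$ runs over the conjugacy classes.
\end{enumerate}
\end{thm}

\begin{proof}
Proposition \ref{classes} gives $2)\Rightarrow3)$. The equivalence $3)\Leftrightarrow4)$ is clear, since $H_D=D$. Assume 3). The conjugacy classes are left coideals of $(H,\Delta)$, and $k1$ is one of them. So the projection onto $k1$ is an integral $\lambda$ with $\lambda(1)=1$, and 1) holds.

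It remains to prove $1)\Rightarrow2)$. Let $\lambda$ be the two-sided integral on $H$ with $\lambda(1)=1$, and let $A,B,K$ be as in Lemma \ref{radford}. Both $A$ and $B\cong A^{*cop}$ are cosemisimple, so $A$ is semisimple and cosemisimple. Hence its double is semisimple \cite[Corollary 10.3.13]{Mo}, and so is $K$. We claim that
\begin{equation}\label{trace}
\lambda(xa)=\lambda(S^2(a)x)\qquad(a\in K,\ x\in H).
\end{equation}
For $x\in K$ this is \cite[Theorem 3]{Ra3}, because $K$ is unimodular. Write $H=K\oplus K'$ with $K'$ a subcoalgebra, and let $x\in K'$. The integral property gives
\[
S(a_{(1)})\lambda(a_{(2)}x)=x_{(1)}\lambda(ax_{(2)}),\qquad
\lambda(xa_{(1)})S(a_{(2)})=\lambda(x_{(1)}a)x_{(2)} .
\]
These elements lie in $K\cap K'=0$. Applying $\eps$, we get $\lambda(Kx)=\lambda(xK)=0$. This proves (\ref{trace}).

Let $V\in\YD$. Let $X$ be the Yetter-Drinfeld module $H\ot V$ with $H$-coaction $\Delta\ot id$ and action
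\[
a(h\ot v)=a_{(1)}hS(a_{(3)})\ot a_{(2)}v .
\]
This construction is right adjoint to the forgetful functor from $\YD$ to $H$-modules. By Lemma \ref{zhu}, so is the construction of $H_R\ot V$ with the diagonal action and the cofree coaction. Hence $X$ is a cofree $H_R$-comodule.

The $H$-coaction $V\to X$ is a morphism in $\YD$. It has the retraction
\[
p(h\ot v)=\lambda(S(h)v\dn{-1})v\dn0 .
\]
The map $p$ is $H$-colinear, because $h_{(1)}\lambda(S(h_{(2)})x)=\lambda(S(h)x_{(1)})x_{(2)}$ for all $h,x\in H$. It is also $K$-linear. Indeed, for $a\in K$ the Yetter-Drinfeld condition and (\ref{trace}) give
\begin{align*}
p(a(h\ot v))&=\lambda\big(S^2(a_{(3)})S(h)v\dn{-1}S(a_{(2)})\big)a_{(1)}v\dn0\\
&=\lambda\big(S^3(a_{(2)})S^2(a_{(3)})S(h)v\dn{-1}\big)a_{(1)}v\dn0=a\,p(h\ot v).
\end{align*}
By the formulas of Lemma \ref{zhu}, a map which is $H$-colinear and $K$-linear is $H_R$-colinear. Thus every $V\in\YD$ is an injective $H_R$-comodule.

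Finally, any $H_R$-comodule $W$ is a direct summand of the comodule (\ref{HW}), with retraction $\lambda\ot id$. Since $H\ot W\in\YD$, it follows that $W$ is injective. So $H_R$ is cosemisimple.
\end{proof}

\section{Irreducible Yetter-Drinfeld Modules}\label{s6}

\subsection{The classification}

We can now state the main result.

\begin{thm}\label{main}
Let $(H,R)$ be a quasi-triangular Hopf algebra over a field $k$. Let $\Omega$ be a set of simple left coideals of $H_R$ containing exactly one from each conjugacy class. For $W\in\Omega$ and a right $N_W$-module $U$, put $D=H\ad W$ and
\[
V(W,U)=U\ot_{N_W}(H\ot W)\in\YD .
\]
\begin{enumerate}
\item The functor $V(W,\bullet)$ is an equivalence from $\mathcal M_{N_W}$ onto the full subcategory $\HM{D}{H}$ of $\YD$. In particular, $V(W,U)$ is irreducible if and only if $U$ is.
\item Every irreducible object of $\YD$ is isomorphic to some $V(W,U)$ with $W\in\Omega$ and $U$ irreducible.
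\item For nonzero $U$ and $U'$, we have $V(W,U)\cong V(W',U')$ if and only if $W=W'$ and $U\cong U'$.
\item As $D$-comodules, $V(W,U)^{\oplus\dim W}\cong D^{\oplus\dim U}$.
\item If $H$ is cosemisimple, then $\YD$ is equivalent to $\prod_{W\in\Omega}\mathcal M_{N_W}$.
\end{enumerate}
\end{thm}

\begin{proof}
Identify $\YD$ with $\HM{H_R}{H}$ by Lemma \ref{zhu}. By Proposition \ref{classes}, $D$ is the conjugacy class containing $W$. The subcategory $\HM{D}{H}$ is closed under subobjects, so part 1 follows from Theorem \ref{equiv}. Parts 2 and 3 follow from part 1 and Proposition \ref{support}, noting that a nonzero object lies in at most one $\HM{D}{H}$. Since $\Hom^D(W,V(W,U))\cong U$, part 4 is Theorem \ref{inj}(2). Part 5 follows from part 1 and Theorem \ref{coss}.
\end{proof}

Explicitly, the action and the $H$-coaction on $V(W,U)$ are
\begin{gather*}
a(u\ot h\ot w)=u\ot ah\ot w,\\
u\ot h\ot w\longmapsto(h_{(1)}\ad w\up{-1})R^2\ot\big(u\ot R^1h_{(2)}\ot w\up0\big).
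\end{gather*}
If $W=kg$ for a grouplike element $g$ of $H_R$, then $N_W$ is the opposite of the right coideal subalgebra
\[
H_g=\{h\in H\mid h_{(1)}\ad g\ot h_{(2)}=g\ot h\}.
\]
In that case $V(W,U)$ is the induced module $H\ot_{H_g}U$.

\subsection{Dimensions and an example}

\begin{cor}\label{dims}
Let $V=V(W,U)$ be nonzero and $D=H\ad W$. Then
\[
\dim V\dim W=\dim U\dim D,\qquad \dim N_W\dim D=\dim H\,(\dim W)^2 .
\]
In particular, $V$ is finite dimensional if and only if both $D$ and $U$ are.
\end{cor}

\begin{proof}
Apply Theorem \ref{main}(4) to $U$ and to $N_W$.
\end{proof}

\begin{rem}
For finite dimensional $H$ we get $\dim N_W/(\dim U\dim W)=\dim H/\dim V$. Liu and Zhu showed that this is an integer when $U$ is irreducible, $H$ is semisimple, and $k$ is algebraically closed of characteristic zero \cite[Proposition 5.15]{LZ1}. That statement does need semisimplicity. For example, let $H=u_q(\mathfrak{sl}_2)$ with $q$ of odd order $\ell\geq3$. Then $N_{k1}=H^{op}$ has dimension $\ell^3$, and it has an irreducible module of dimension $2$.
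\end{rem}

\begin{exam}
Assume that $\operatorname{char}k\neq2$. Let $G$ be any group with a central element $z$ such that $z^2=1$. Let $L$ be a $kG$-module, of any dimension, on which $z$ acts as $-1$. Consider the Hopf algebra $H=\Lambda(L)\#kG$, in which the elements of $G$ are grouplike and $\Delta(x)=x\ot1+z\ot x$ for $x\in L$. It is quasi-triangular with
\[
R=\tfrac12(1\ot1+1\ot z+z\ot1-z\ot z).
\]
If $L\ne0$, it is neither semisimple nor cosemisimple.

Write $y\mapsto y'\ot y''$ for the usual coproduct of the exterior algebra. For $y\in\Lambda(L)$, $t\in G$ and $x\in L$ one finds
\[
\Delta_R(yt)=y't\ot y''t,\qquad x\ad(yt)=(x-t(x))\,yt .
\]
So $H_R$ is pointed, and its grouplike elements are the elements of $G$. The conjugacy class containing $g\in G$ is
\[
D_g=\bigoplus_{t\text{ conjugate to }g}\Lambda\big((1-t)L\big)\,t .
\]
Let $\theta_t$ be the algebra endomorphism of $\Lambda(L)$ extending $1-t$. For $h=yf$ with $f\in G$, and with $t=fgf^{-1}$, we have
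\[
h_{(1)}\ad g\ot h_{(2)}=\theta_t(y')t\ot y''f .
\]
Comparing the terms of degree $0$ and $1$ in the first tensorand gives
\[
H_g=\Lambda(L^g)\#kC_G(g).
\]
Thus the irreducible objects of $\YD$ are the $H\ot_{H_g}U$, where $g$ runs over representatives of the conjugacy classes of $G$ and $U$ over the irreducible $H_g$-modules.

If $\dim L<\infty$, then $L^g$ generates a nilpotent ideal of $H_g$. So $U$ is an irreducible $C_G(g)$-module, and
\[
\dim(H\ot_{H_g}U)=2^{\operatorname{rank}(1-g)}\,[G:C_G(g)]\,\dim U .
\]
For Sweedler's Hopf algebra this gives the known dimensions $1,1,2,2$. For $L=0$ it gives the classical description for an arbitrary group.
\end{exam}

\subsection{The role of the R-matrix}

Conjugacy classes and simple module coalgebras make sense for every Hopf algebra. The last two examples show that our results do not hold in that generality. In both, $k=\mathbb C$.

\begin{exam}
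Let $H$ be finite dimensional, semisimple and quasi-triangular. By Theorem \ref{main} and Corollary \ref{dims}, the irreducible Yetter-Drinfeld modules are partitioned into sets indexed by the conjugacy classes $D$, and the set belonging to $D$ satisfies
\[
\sum(\dim V)^2=\dim N_W\Big(\frac{\dim D}{\dim W}\Big)^2=\dim H\dim D .
\]
No such partition exists for the function algebra $H=k^{S_3}$. It has two conjugacy classes of dimension one, spanned by the trivial character and the sign character. Its irreducible Yetter-Drinfeld modules have dimensions $1,1,2,2,2,2,3,3$. The only way to write $6$ as a sum of squares from this list is $1+1+4$, so two disjoint sets with sum $6$ cannot be found. Hence the classification by conjugacy classes fails without an R-matrix, even for a semisimple and cosemisimple Hopf algebra.
\end{exam}

\begin{exam}
Let $H=\mathcal O(SL_2)$, and let $C=k[t]$ be the quotient Hopf algebra corresponding to the upper unitriangular matrices. Every nonzero subcoalgebra of $C$ contains $1$, so $C$ is $H$-simple. Since $H$ is cosemisimple, $k1$ is a direct summand of the $C$-comodule $H$. But $k1$ is a proper essential subcomodule of $C$, so it is not injective. Thus $H\in\HM{C}{H}$ is not an injective $C$-comodule. This reflects the well-known fact that the corresponding homogeneous space $\mathbb A^2\setminus\{0\}$ is not affine. So in infinite dimension Theorem \ref{inj} fails without an R-matrix.
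\end{exam}

\end{document}
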